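\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\QED{\hfill $\; \Box$\medskip}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\1{{\bf 1}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\GT}{{\rm GT}}
\newcommand{\EQ}{{\rm EQ}}
\newcommand{\JR}{{\cal J}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Sharp constants for the information complexity\\ of Greater-Than and of Equality.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Abstract: Two players hold $n$-bit integers and wish to compare them while revealing as little as possible to each other. We prove that deciding which integer is larger, with error probability $\epsilon$, costs $(2-4\epsilon)\log_2 n+O(\log\log n)$ bits of information, and $2\log_2 n+O(1)$ bits if no error is allowed. We also prove that the cost of deciding without error whether the integers are equal tends to $2\log_2(1+e)=3.789\ldots$ bits. This determines the leading constants in the amortized communication complexity of both functions. For a single instance of Greater-Than, we show that $(2-o(1))\log_2 n$ bits of communication are needed at every fixed error smaller than $1/2$.

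\vspace{3mm}

\noindent{\bf A.M.S. classification:} 68Q11, 94A17, 60G42

\section{Introduction.}

We study the two basic comparison problems of two-party communication. Alice knows an $n$-bit integer $x$ and Bob knows an $n$-bit integer $y$. By exchanging messages, they have to decide whether $x>y$ (the function Greater-Than, $\GT_n$) or whether $x=y$ (the function Equality, $\EQ_n$). The information complexity $\IC(f,\epsilon)$ of a function $f$ is the least amount of information that they must reveal to each other in order to compute $f$ with error at most $\epsilon$. By results of Braverman and Rao \cite{BR} and Braverman \cite{Br}, it is also the number of bits per instance that they must exchange when they solve many instances together.

The orders of magnitude are well known. Nisan \cite{Ni} gave a protocol for $\GT_n$ with $O(\log n)$ bits. Viola \cite{Vi} proved that $\Omega(\log n)$ bits are necessary (see also \cite{RS}), and Braverman and Weinstein \cite{BW} obtained a bound of the same order for the information complexity. The discrepancy of $\GT_n$, whose exact asymptotics were found by Srinivasan and Yehudayoff \cite{SY}, is of order $1/n$. The discrepancy method therefore bounds the communication from below by $\log_2 n-O(1)$, and cannot give a larger leading constant. For Equality, Feder, Kushilevitz, Naor and Nisan \cite{FKNN} showed that the amortized communication is bounded independently of $n$, and Braverman \cite{Br} showed that $\IC(\EQ_n,0)=O(1)$. Small alphabets with uniform inputs are considered in \cite{RRP}. To our knowledge, the leading constant was not known for either function.

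Exact values in this subject are usually obtained by viewing a protocol as a martingale of beliefs. Each message splits the conditional law of the inputs, as in the repeated games of Aumann and Maschler \cite{AM}, and the information complexity is the value of an optimization problem over such martingales. In this way Ma and Ishwar \cite{MI} and Braverman, Garg, Pankratov and Weinstein \cite{BGPW} computed the information complexity of the AND of two bits. The latter authors deduced the sharp constants for set disjointness with vanishing error.

Our first result (Theorems \ref{main} and \ref{zero}) is that, uniformly in $\epsilon\in[0,1/2]$,
$$
\IC(\GT_n,\epsilon)=(2-4\epsilon)\log_2 n+O(\log\log n),\qquad \IC(\GT_n,0)=2\log_2 n+O(1).
$$
The proof follows the beliefs of the two players on the first position where their inputs differ. One player has to locate this position, and we show that he cannot do so without the other one locating it too. This accounts for the factor $2$. The same argument doubles the discrepancy bound for a single instance (Theorem \ref{comm}). We do not determine the exact constant for a single instance, which remains open. Our second result (Theorem \ref{eq}) is that
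$$
\IC(\EQ_n,0)=2\log_2(1+e)-O(n2^{-n}).
$$
Its proof builds on the solution of \cite{MI,BGPW} for the AND function.

\section{Notations and preliminaries.}

We write $\log$ for the logarithm in base $2$ and $h$ for the binary entropy function. Entropies and mutual informations are measured in bits. Integers are identified with words of $\{0,1\}^n$, most significant bit first. We set $\GT_n(x,y)=\1_{\{x>y\}}$ and $\EQ_n(x,y)=\1_{\{x=y\}}$.

A protocol with private coins is a finite binary tree. Each inner node belongs to one of the players, who sends there a random bit whose law depends on the node and on his own input. Each leaf carries an output. In a general protocol, a public coin, independent of the inputs, first selects such a tree. To simplify the notations we let this coin take finitely many values; otherwise sums over transcripts have to be replaced by integrals. The transcript $\Pi$ consists of the public coin and of the leaf reached. In particular, it determines the output.

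If the inputs $(X,Y)$ have law $\mu$, the information cost of the protocol is
$$
\JR(\Pi,\mu)=I(X;\Pi|Y)+I(Y;\Pi|X).
$$
We say that the protocol computes $f$ with error $\epsilon$ if, for every $(x,y)$, its output differs from $f(x,y)$ with probability at most $\epsilon$. The information complexity of $f$ is
$$
\IC(f,\epsilon)=\inf_{\Pi}\ \max_{\mu}\ \JR(\Pi,\mu),
$$
where the infimum runs over these protocols. Each of our lower bounds uses a single law $\mu$, so that the results also hold if the infimum and the maximum are exchanged. We denote by $R_\epsilon(f)$ the least worst-case number of bits sent by a protocol computing $f$ with error $\epsilon$.

The following facts are standard (see \cite{BGPW,MI}).

\begin{Lemma}\label{rect}
i) For each transcript $\pi$ there are nonnegative functions $a_\pi$ and $b_\pi$ such that
$$
\P[\Pi=\pi\,|\,X=x,Y=y]=a_\pi(x)\,b_\pi(y).
$$
ii) Assume that $X$ and $Y$ are independent, with laws $p_0$ and $q_0$. Then they are independent given $\Pi$. If $p_\Pi$ and $q_\Pi$ denote their conditional laws, then
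$$
\E[\Phi(p_\Pi,q_\Pi)]\geq\Phi(p_0,q_0)
$$
for every function $\Phi$ which is convex in each of its two variables separately.
\end{Lemma}

\noindent{\bf Proof:} Let $a_\pi(x)$ be the probability of the public coin multiplied by the probabilities of Alice's bits along $\pi$, and let $b_\pi(y)$ be the product of the probabilities of Bob's bits. This gives i). The same factorization holds for partial transcripts. Hence, for independent inputs, the conditional law after $j$ bits is a product $p_j\otimes q_j$. The process $(p_j,q_j)$ is a martingale, and at each step only the component of the speaker moves. We conclude by Jensen's inequality.
\QED

Let $R^k_\epsilon(f)$ be the least worst-case number of bits needed to solve $k$ instances of $f$, with error at most $\epsilon$ on each instance. The next result is used only for Corollary \ref{amort}.

\begin{Theorem}\label{cited}
Let $f$ be a Boolean function on a product of two finite sets.\\
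i) {\rm (\cite{Br})} For $\epsilon>0$, we have $\lim_{k\to\infty}R^k_\epsilon(f)/k=\IC(f,\epsilon)$.\\
ii) {\rm (\cite{BGPW})} We have $\lim_{\epsilon\to0}\IC(f,\epsilon)=\IC(f,0)$.
\end{Theorem}

\section{The beliefs on the first difference.}\label{sec:beliefs}

In this section we fix a protocol, and the inputs share a prefix of random length, as in \cite{Vi,BW}. For $x\in\{0,1\}^n$ and $t\in\{1,\dots,n\}$, we set
$$
x_{<t}=x_1\ldots x_{t-1},\qquad x_{\leq t}=x_1\ldots x_t,\qquad x^{[t]}=x_1\ldots x_{t-1}(1-x_t).
$$
Let $T$ be uniform on $\{1,\dots,n\}$ and let $X$ be uniform on $\{0,1\}^n$, independent of $T$. Let $Y$ be the word $X^{[T]}$ followed by $n-T$ fresh uniform bits. We denote by $\mu_n$ the law of $(X,Y)$. It is symmetric in $X$ and $Y$. Moreover $T$ is the first position where $X$ and $Y$ differ, and $\GT_n(X,Y)=X_T$. We write $W=X_{<T}=Y_{<T}$ for the common prefix.

We abbreviate $a_\Pi$ and $b_\Pi$ to $a$ and $b$. For a word $w$ of length at most $n$, let $a(w)$ be the mean of $a$ over the elements of $\{0,1\}^n$ which begin with $w$. If $w$ has length less than $n$, we define the bias $\alpha(w)\in[-1,1]$ by
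$$
a(w1)=(1+\alpha(w))\,a(w),\qquad a(w0)=(1-\alpha(w))\,a(w),
$$
with $\alpha(w)=0$ if $a(w)=0$. The quantities $b(w)$ and $\beta(w)$ are defined in the same way from $b$. All of them are functions of $\Pi$.

Finally, let $\rho_A$ be the weight that Alice's final belief gives to the true value of $T$, that is, the function $t\mapsto\P[T=t\,|\,X,\Pi]$ evaluated at $t=T$. We define $\rho_B$ in the same way, with $Y$ in place of $X$.

\begin{Lemma}\label{formulas}
We have, almost surely,
\begin{equation}\label{belief}
\rho_A=\frac{b(X^{[T]})}{\sum_{s=1}^n b(X^{[s]})}
\end{equation}
and
\begin{equation}\label{adv}
\big|\,\E[2X_T-1\,|\,\Pi,W]\,\big|\leq|\alpha(W)|+|\beta(W)|.
\end{equation}
Moreover
\begin{equation}\label{chain}
I(X;\Pi|Y)=I(T;\Pi|Y)+I(X;\Pi|Y,T)
\end{equation}
and
\begin{equation}\label{waste}
I(X;\Pi|Y,T)\geq\frac12\,\E\Big[\sum_{i>T}\alpha(X_{<i})^2\Big].
\end{equation}
The same relations hold with the roles of the players exchanged.
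\end{Lemma}

\noindent{\bf Proof:} By Lemma \ref{rect},
\begin{equation}\label{joint}
\P[T=t,\ \Pi=\pi\,|\,X=x]=\frac1n\,a_\pi(x)\,b_\pi(x^{[t]}),
\end{equation}
which gives (\ref{belief}).

Given $(\Pi,W)$, the probabilities of $X_T=1$ and $X_T=0$ are proportional to $a(W1)b(W0)$ and $a(W0)b(W1)$. Writing $\alpha=\alpha(W)$ and $\beta=\beta(W)$, they are thus proportional to $(1+\alpha)(1-\beta)$ and $(1-\alpha)(1+\beta)$. So the left-hand side of (\ref{adv}) equals $|\alpha-\beta|/(1-\alpha\beta)$, the denominator being almost surely positive. This ratio is at most $|\alpha|+|\beta|$ if $\alpha\beta\leq0$, and at most $\max(|\alpha|,|\beta|)$ otherwise.

Since $T$ is a function of $(X,Y)$, equality (\ref{chain}) is the chain rule. Given $(Y,T)$, the word $X$ is uniform among the extensions of $Y^{[T]}$. Given $(Y,T,\Pi)$, its law on these extensions is proportional to $a$. Hence, for $i>T$, the bit $X_i$ equals $1$ with probability $(1+\alpha(X_{<i}))/2$ given $(X_{<i},Y,T,\Pi)$. Therefore
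$$
I(X;\Pi|Y,T)=\E\Big[\sum_{i>T}\Big(1-h\Big(\frac{1+\alpha(X_{<i})}2\Big)\Big)\Big],
$$
and (\ref{waste}) follows from the inequality $1-h((1+u)/2)\geq u^2/2$.
\QED

Until the end of the section, $M\geq1$ denotes a number such that
\begin{equation}\label{M}
I(X;\Pi|Y)\leq M\qquad{\rm and}\qquad I(Y;\Pi|X)\leq M.
\end{equation}
For an integer $m\geq1$ and $\eta\in(0,1]$, we introduce the event
$$
E_A(m,\eta)=\{T\leq m\}\ \cup\ \big\{|\alpha(X_{<i})|\geq\eta\ \mbox{ for some $i\geq1$ with } T-m<i\leq T\big\}.
$$
The event $E_B(m,\eta)$ is defined in the same way with $\beta(Y_{<i})$.

By (\ref{waste}), Alice pays for each bias located after $T$. So she can afford a bias close to $T$ only if she nearly knows $T$. The next lemma makes this precise. It is in the spirit of the classical trade-offs for index problems \cite{MNSW}.

\begin{Lemma}\label{list}
Let $\delta\in(0,1)$ and $K\geq4mM/(\delta\eta)^2$. Then
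$$
\P\big[E_A(m,\eta)\cap\{\rho_A<1/K\}\big]\leq2\delta .
$$
The same holds for $E_B(m,\eta)$ and $\rho_B$.
\end{Lemma}

\noindent{\bf Proof:} Let $q$ be the least $t$ such that $\P[T\leq t\,|\,X,\Pi]\geq\delta$. Then $\P[T<q]\leq\delta$. We set
$$
S=\{i:\ q<i\leq n,\ |\alpha(X_{<i})|\geq\eta\},\qquad L=\bigcup_{i\in S\cup\{1,q\}}\{i,\dots,i+m-1\}.
$$
Both sets are functions of $(X,\Pi)$. For $i>q$ we have $\P[T<i\,|\,X,\Pi]\geq\delta$. Hence, by (\ref{chain}), (\ref{waste}) and (\ref{M}),
$$
\delta\eta^2\,\E|S|\ \leq\ \E\Big[\sum_{i=1}^n\alpha(X_{<i})^2\,\P[T<i\,|\,X,\Pi]\Big]\ \leq\ 2M.
$$
It follows that $\E|L|\leq m(2+2M/(\delta\eta^2))\leq4mM/(\delta\eta^2)\leq\delta K$.

We claim that $T\in L$ on $E_A(m,\eta)\cap\{T\geq q\}$. This is clear if $T\leq m$. Otherwise let $i$ be as in the definition of $E_A(m,\eta)$. If $i>q$, then $i\in S$ and $i\leq T<i+m$. If $i\leq q$, then $q\leq T<q+m$. This proves the claim.

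Given $(X,\Pi)$, the elements of $L$ with conditional probability less than $1/K$ have total conditional probability at most $|L|/K$. So
$$
\P\big[E_A(m,\eta)\cap\{\rho_A<1/K\}\big]\leq\P[T<q]+\frac{\E|L|}K\leq2\delta.
$$
\QED

Conversely, Alice can know $T$ only if Bob has a bias close to $T$.

\begin{Lemma}\label{transfer}
Let $K\geq1$ and let $m\geq3K$ be an integer. Then, up to null sets,
$$
\{\rho_A\geq1/K\}\subset E_B(m,1/m)\qquad{\rm and}\qquad\{\rho_B\geq1/K\}\subset E_A(m,1/m).
$$
\end{Lemma}

\noindent{\bf Proof:} By symmetry it is enough to prove the first inclusion. Note that $X^{[T]}=Y_{\leq T}$ and that $b(Y_{\leq T})>0$ almost surely. Assume that $E_B(m,1/m)$ does not occur. Then $T>m$, and $|\beta(Y_{<i})|<1/m$ whenever $T-m<i\leq T$. For these indices we have
$$
b(Y_{\leq i})\leq\Big(1+\frac1m\Big)b(Y_{<i})\qquad{\rm and}\qquad b(Y^{[i]})\geq\Big(1-\frac1m\Big)b(Y_{<i}).
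$$
Applying the first inequality at most $m$ times, we get $b(Y_{<i})\geq b(Y_{\leq T})/e$. Now $X^{[i]}=Y^{[i]}$ for the $m-1$ indices $i$ such that $T-m<i<T$. Hence (\ref{belief}) gives
$$
\frac1{\rho_A}\ \geq\ 1+(m-1)\Big(1-\frac1m\Big)\frac1e\ \geq\ 1+\frac{m-2}e\ >\ \frac m3\ \geq\ K.
$$
\QED

Combining the two lemmas, we obtain the main result of this section.

\begin{Proposition}\label{both}
Assume that (\ref{M}) holds and that, under $\mu_n$, the output differs from $\GT_n(X,Y)$ with probability at most $\epsilon$. Let $\delta\in(0,1)$ and $K=2^{14}M^4\delta^{-14}$. Then
$$
\P\big[\rho_A\geq1/K\ \mbox{ and }\ \rho_B\geq1/K\big]\ \geq\ 1-2\epsilon-10\delta.
$$
\end{Proposition}

\noindent{\bf Proof:} Let $E=E_A(1,\delta)\cup E_B(1,\delta)$. Outside $E$ we have $|\alpha(W)|<\delta$ and $|\beta(W)|<\delta$. Since the output is a function of $\Pi$, inequality (\ref{adv}) yields
$$
1-2\epsilon\ \leq\ \E\,\big|\,\E[2X_T-1\,|\,\Pi,W]\,\big|\ \leq\ \P[E]+2\delta.
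$$
Set $K_1=4M\delta^{-4}$ and $m=\lceil3K_1\rceil$. Then $m\leq4K_1$, so that $K\geq4m^3M\delta^{-2}\geq K_1$. We apply Lemma \ref{list} to each player, first with the parameters $(1,\delta,K_1)$ and then with $(m,1/m,K)$. Together with Lemma \ref{transfer}, this shows that, outside an event of probability at most $8\delta$,
$$
E_A(1,\delta)\ \Longrightarrow\ \rho_A\geq1/K_1\ \Longrightarrow\ E_B(m,1/m)\ \Longrightarrow\ \rho_B\geq1/K,
$$
and that the same implications hold with $A$ and $B$ exchanged. So $\rho_A$ and $\rho_B$ are both at least $1/K$ with probability at least $\P[E]-8\delta$.
\QED

\section{The complexity of Greater-Than.}

We now draw three consequences from the previous section. We keep its notations.

\subsection{Information complexity at every error.}

\begin{Theorem}\label{main}
For all $n\geq4$ and $\epsilon\in[0,1/2]$,
$$
(2-4\epsilon)\log n-36\log\log n-60\ \leq\ \IC(\GT_n,\epsilon)\ \leq\ (2-4\epsilon)\log(n+1).
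$$
\end{Theorem}

\noindent{\bf Proof:} 1) \underline{Upper bound.} With probability $2\epsilon$, decided by the public coin, the players remain silent and output a public fair bit. Otherwise they exchange their bits, starting from the most significant one, until they meet a difference or exhaust their inputs. The error is $\epsilon$ on every input.

In the second case, the bits exchanged are determined by $Y$ and by the position of the first difference. This position takes $n+1$ values, counting the case $X=Y$. So, for every law of the inputs, $I(X;\Pi|Y)\leq(1-2\epsilon)\log(n+1)$. The same holds for $I(Y;\Pi|X)$.

\medskip
\noindent 2) \underline{Lower bound.} Consider a protocol with error $\epsilon$, run on inputs of law $\mu_n$. If $\JR(\Pi,\mu_n)>2\log n$, there is nothing to prove. Otherwise (\ref{M}) holds with $M=2\log n$. We apply Proposition \ref{both} with $\delta=1/\log n$, for which
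$$
\log K=18+18\log\log n.
$$
Since $T$ is uniform and independent of $X$, we have
$$
I(Y;\Pi|X)\ \geq\ I(T;\Pi|X)\ =\ \E[\log(n\rho_A)].
$$
For $s>0$, conditioning on $(X,\Pi)$ shows that $\P[n\rho_A\leq s]\leq s$. So the negative part of $\log(n\rho_A)$ has expectation at most $\int_0^\infty2^{-u}du<2$. Therefore
$$
\begin{array}{rl}
\E[\log(n\rho_A)]\ \geq&\P[\rho_A\geq1/K]\,\log n-\log K-2\\[2mm]
\geq&(1-2\epsilon)\log n-18\log\log n-30.
\end{array}
$$
The same bound holds for $I(X;\Pi|Y)$, and we add the two.
\QED

\subsection{Protocols without error.}

When no error is allowed, the remainder is bounded.

\begin{Theorem}\label{zero}
For all $n\geq1$, we have $\ 2\log n-8\leq\IC(\GT_n,0)\leq2\log(n+1)$.
\end{Theorem}

\noindent{\bf Proof:} The upper bound is given by the protocol above, which works for every $n$. For the lower bound, consider a protocol without error, run on inputs of law $\mu_n$. The function $\GT_n$ is constant on $\{a>0\}\times\{b>0\}$. Let $\theta$ be the least element of $\{a>0\}$ if this constant is $1$, and its largest element otherwise. Then $\theta$ is a function of $\Pi$ and lies between $X$ and $Y$. In particular it begins with $W$.

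Let $\ell$ be the length of the longest common prefix of $X$ and $\theta$. We set $D=\ell-(T-1)\geq0$ and $d=\E[D]$. The variable $\ell$ is a function of $(X,\Pi)$, and the geometric law maximizes the entropy among the laws on the nonnegative integers with a given mean. Hence
\begin{equation}\label{z1}
I(T;\Pi|X)\ \geq\ \log n-H(D)\ \geq\ \log n-\log(1+d)-\log e.
\end{equation}
Let now $G$ be the number of consecutive positions, starting from $T+1$, at which $X$ and $\theta$ agree. Then $G\geq D-1$. If $X$ and $\Pi$ were independent given $(Y,T)$, the expectation of $2^{G/2}$ would be at most $\sum_{j\geq0}2^{-j-1}2^{j/2}<2$. By the Donsker--Varadhan inequality, we get
\begin{equation}\label{z2}
I(X;\Pi|Y,T)\ \geq\ \frac12\E[G]-1\ \geq\ \frac{d-3}2.
\end{equation}
Since $d/2-\log(1+d)\geq-1$ for all $d\geq0$, the sum of (\ref{z1}) and (\ref{z2}) gives
$$
I(T;\Pi|X)+I(X;\Pi|Y,T)\geq\log n-4.
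$$
The same argument applies with $X$ and $Y$ exchanged. By (\ref{chain}), the four terms add up to $\JR(\Pi,\mu_n)$.
\QED

\subsection{Communication for a single instance.}

For the number of bits sent in the worst case, the factor $1-2\epsilon$ disappears.

\begin{Theorem}\label{comm}
There is an absolute constant $C$ such that, for all $n\geq4$ and $\gamma\in(0,1/2]$,
$$
R_{1/2-\gamma}(\GT_n)\ \geq\ 2\log n-8\log\log n-30\log(1/\gamma)-C.
$$
\end{Theorem}

\noindent{\bf Proof:} Let $c=R_{1/2-\gamma}(\GT_n)$. We may assume that $c\leq2\log n$. By fixing all the coins, we obtain a deterministic protocol which sends at most $c$ bits and errs with probability at most $1/2-\gamma$ under $\mu_n$. Its functions $a_\pi$ and $b_\pi$ take values in $\{0,1\}$. As $H(\Pi)\leq c$, condition (\ref{M}) holds with $M=2\log n$. Proposition \ref{both} with $\delta=\gamma/10$ gives
\begin{equation}\label{gam}
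\P[\rho_A\geq1/K,\ \rho_B\geq1/K]\geq\gamma,\qquad{\rm where}\quad K=2^{14}(2\log n)^4(10/\gamma)^{14}.
\end{equation}
Let $c_A(\pi)$ and $c_B(\pi)$ be the numbers of bits sent by Alice and by Bob along $\pi$. For each $x$ we have $\sum_\pi a_\pi(x)2^{-c_B(\pi)}=1$, because the summand is the probability of $\pi$ when Bob's bits are replaced by fair coins. So, for any real $\ell$, at most $2^\ell$ transcripts satisfy $a_\pi(x)=1$ and $c_B(\pi)\leq\ell$.

On the other hand, if $\rho_A\geq1/K$, then $\sum_sb(X^{[s]})\leq K$ by (\ref{belief}). In view of (\ref{joint}), the realized transcript then has probability at most $K/n$ given $X$. Consequently
$$
\P[\rho_A\geq1/K,\ c_B(\Pi)\leq\ell]\ \leq\ 2^\ell K/n,
$$
and the same holds with $A$ and $B$ exchanged. We choose $\ell=\log(\gamma n/(3K))$, so that both probabilities are at most $\gamma/3$. By (\ref{gam}), some transcript satisfies $c_A>\ell$ and $c_B>\ell$. Thus $c>2\ell$, which is the announced bound.
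\QED

\section{The complexity of Equality.}

\begin{Theorem}\label{eq}
For all $n\geq1$, with $N=2^n$,
$$
2\log(1+e)-2h(1/N)-\frac{2\log e}N\ \leq\ \IC(\EQ_n,0)\ \leq\ 2\log(1+e).
$$
\end{Theorem}

The constant comes from the elementary identity
\begin{equation}\label{max}
\max_{\lambda\in[0,1]}\big(h(\lambda)+(1-\lambda)\log e\big)=\log(1+e),
\end{equation}
where the maximum is attained at $\lambda=1/(1+e)$. Here $\lambda$ is the probability that the inputs are equal. Each player learns $h(\lambda)$ bits from the answer, and $\log e$ further bits when the inputs differ.

The two ingredients below are adapted from \cite{MI,BGPW}. The function $\varphi$ is a limiting form of their value for the AND of two rare bits. The protocol is a discrete version of the ``buzzer'' protocol of \cite{BGPW}, run in parallel on the indicator vectors of the inputs. The quantity $2\log e$ already appears in \cite{BGPW}, as the constant for the disjointness of small sets.

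\subsection{Lower bound through a separately convex function.}

\begin{Proposition}\label{product}
Let $\nu$ be the uniform law on $\{0,1\}^n\times\{0,1\}^n$. Every protocol which computes $\EQ_n$ without error satisfies $\JR(\Pi,\nu)\geq2(1-1/N)\log e$.
\end{Proposition}

\noindent{\bf Proof:} For $s,t\geq0$, we set
$$
\varphi(s,t)=(s+t)\ln\max(s,t)+2\min(s,t),\qquad\varphi(0,0)=0.
$$
Fix $t>0$. The derivative of $\varphi(\cdot,t)$ equals $\ln t+2$ on $(0,t)$, and $\ln s+1+t/s$ at $s>t$. It is continuous at $s=t$ and nondecreasing. Since moreover $\varphi(s,0)=s\ln s$, the symmetric function $\varphi$ is convex in each variable. So Lemma \ref{rect} applies to
$$
\Phi(p,q)=\log e\ \sum_{z\in\{0,1\}^n}\varphi(p(z),q(z)).
$$
For the uniform laws $p_0$ and $q_0$ we have $\Phi(p_0,q_0)=-2\log N+2\log e$.

If the output is $0$, then $p_\Pi$ and $q_\Pi$ have disjoint supports, and $\Phi(p_\Pi,q_\Pi)=-H(p_\Pi)-H(q_\Pi)$. If the output is $1$, which has probability $1/N$, then $p_\Pi$ and $q_\Pi$ are the same Dirac mass. In this case both entropies vanish and $\Phi(p_\Pi,q_\Pi)=2\log e$. We obtain
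$$
-H(X|\Pi)-H(Y|\Pi)+\frac{2\log e}N\ \geq\ -2\log N+2\log e.
$$
Finally, $X$ and $Y$ are independent, and independent given $\Pi$. Hence $\JR(\Pi,\nu)=2\log N-H(X|\Pi)-H(Y|\Pi)$, which completes the proof.
\QED

\noindent{\bf Proof of the lower bound in Theorem \ref{eq}:} Let $Z$ be a Bernoulli variable with parameter $\lambda=1/(1+e)$. If $Z=1$, let $X=Y$ be uniform. If $Z=0$, let $(X,Y)$ have law $\nu$. We denote by $\mu$ the resulting law of $(X,Y)$, and we consider a protocol without error. Since $Z$ and $\Pi$ are independent given $(X,Y)$,
$$
I(X;\Pi|Y)=I(X,Z;\Pi|Y)=I(Z;\Pi|Y)+(1-\lambda)\,I(X;\Pi\,|\,Y,Z=0).
$$
The variable $Y$ is independent of $Z$, and $\Pi$ determines $\EQ_n(X,Y)$. Therefore
$$
I(Z;\Pi|Y)\geq I(Z;\EQ_n(X,Y))=h\Big(\lambda+\frac{1-\lambda}N\Big)-(1-\lambda)h(1/N)\geq h(\lambda)-h(1/N),
$$
where we used that $\lambda\leq\lambda+(1-\lambda)/N\leq1-\lambda$. We add the symmetric inequality and apply Proposition \ref{product}:
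$$
\JR(\Pi,\mu)\ \geq\ 2h(\lambda)-2h(1/N)+2(1-\lambda)(1-1/N)\log e.
$$
It remains to use (\ref{max}).
\QED

\subsection{An asymptotically optimal protocol.}

\noindent{\bf Proof of the upper bound in Theorem \ref{eq}:} Fix $\delta\in(0,1)$ and an integer $r\geq1$. The players maintain a public set $L$, initially equal to $\{0,1\}^n$. In each of $r$ rounds, Alice plays first and Bob second. On his turn, a player deletes each element of $L$ other than his own input, independently with probability $\delta$, and announces the new set. If $L$ is empty after the $r$ rounds, the output is $0$. Otherwise the players exchange their inputs. A common input is never deleted, so this protocol makes no error.

Let $\Pi_0$ be the transcript of the $r$ rounds. It is equivalent to the list of the fates of the $N$ words, the fate of a word being the turn at which it is deleted, if any. Given the inputs $(x,y)$, these fates are independent. Let $P_{x,y}$ be the law of $\Pi_0$. Let $Q_y$ be its law when Bob has input $y$ and Alice spares no word at all.

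For $x\neq y$, these two laws differ only through the fate of $x$. The density of $P_{x,y}$ with respect to $Q_y$ equals $(1-\delta)^{-\tau}$ on the support of $P_{x,y}$, where $\tau$ is the number of Alice's turns at which $x\in L$. Under $P_{x,y}$, Bob deletes $x$ with probability $\delta$ in each round, so that $\E[\tau]\leq1/\delta$. Hence the relative entropy satisfies
\begin{equation}\label{kl}
D(P_{x,y}\|Q_y)\ \leq\ \kappa(\delta):=\frac1\delta\log\frac1{1-\delta}.
\end{equation}
Still for $x\neq y$, every word can be deleted by at least one player. So the final exchange takes place with probability at most $N(1-\delta)^r$.

Let now $(X,Y)$ have an arbitrary law $\mu$. We set $Z=\EQ_n(X,Y)$ and $\lambda=\P[Z=1]$. If $\lambda=1$, the information cost is zero. Otherwise, since $X=Y$ on $\{Z=1\}$,
$$
I(X;\Pi|Y)\ \leq\ h(\lambda)+(1-\lambda)\,I(X;\Pi\,|\,Y,Z=0).
$$
A mutual information is at most the mean relative entropy with respect to any reference law. Thus (\ref{kl}) gives $I(X;\Pi_0\,|\,Y,Z=0)\leq\kappa(\delta)$, and the final exchange adds at most $nN(1-\delta)^r$. The same reasoning applies to $I(Y;\Pi|X)$, because the expected number of Bob's turns at which $y\in L$ is also at most $1/\delta$. We have proved that
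$$
\max_\mu\JR(\Pi,\mu)\ \leq\ 2\max_{\lambda\in[0,1]}\big(h(\lambda)+(1-\lambda)\kappa(\delta)\big)+2nN(1-\delta)^r.
$$
We let $r\to\infty$ and then $\delta\to0$. As $\kappa(\delta)\to\log e$, identity (\ref{max}) gives the bound.
\QED

In view of Theorem \ref{cited}, Theorems \ref{main} and \ref{eq} translate into the following statement on communication.

\begin{Corollary}\label{amort}
For every $\epsilon\in(0,1/2)$,
$$
\lim_{k\to\infty}\frac{R^k_\epsilon(\GT_n)}k=(2-4\epsilon)\log n+O(\log\log n).
$$
Moreover
$$
\lim_{n\to\infty}\ \lim_{\epsilon\to0}\ \lim_{k\to\infty}\frac{R^k_\epsilon(\EQ_n)}k=2\log(1+e).
$$
\end{Corollary}

\end{document}
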